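\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bfseries A Koecher--Vinberg theorem for JBW-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Koecher--Vinberg theorem, a self-dual cone in a Euclidean space comes from a Jordan algebra exactly when its automorphism group is transitive on its interior. We extend this theorem to self-dual cones in arbitrary real Hilbert spaces, where the interior is usually empty. In a separable space, such a cone is the natural cone of a JBW-algebra if and only if the orbit of each quasi-interior point has a dense tangent space. Equivalently, the positive definite automorphisms are transitive on each Thompson part of the quasi-interior. No trace and no finiteness of the rank are assumed, and a nonseparable version covers all JBW-algebras. This identifies Connes' facial homogeneity with homogeneity under the automorphism group, as was known in finite dimensions. We also show that transitivity alone is not enough: there is a self-dual cone that comes from no JBW-algebra, although its automorphism group is transitive on its nonempty quasi-interior.
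\end{abstract}

{\small {\bf Keywords:} Self-dual cones, homogeneous cones, facial homogeneity, JBW-algebras, Thompson's metric}

{\small {\bf Subject Classification:} Primary 17C65; Secondary 46B40, 46L10}

\section{Introduction}
Let $H$ be a real Hilbert space and let $C\subseteq H$ be a {\em self-dual cone}, which means that
\[
C=\{x\in H\colon \ip{x}{y}\geq 0\mbox{ for all }y\in C\}.
\]
We write $x\leq y$ if $y-x\in C$, and $[0,x]:=\{y\colon 0\leq y\leq x\}$. The bounded invertible operators $g$ with $gC=C$ form the group $\Aut(C)$. Its Lie algebra is
\[
\g:=\{\delta\in B(H)\colon e^{t\delta}\in\Aut(C)\mbox{ for all }t\in\R\}.
\]
The elements of $\g$ are called {\em derivations}, and $\p$ denotes the set of self-adjoint ones. The role of the interior of $C$ is played by the {\em quasi-interior},
\[
\Omega:=\{x\in C\colon \ip{x}{y}>0\mbox{ for all }y\in C\setminus\{0\}\}.
\]
It is nonempty if $H$ is separable, and it equals the interior if $\dim H<\infty$. {\em Thompson's metric} is $d_T(x,y):=\inf\{t\geq 0\colon e^{-t}x\leq y\leq e^tx\}$, and the classes of points of $C$ at finite distance from each other are the {\em parts} of $C$. In finite dimensions $\Omega$ is a single part. In general it is a union of parts, each of which is the open cone of an order unit space.

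A {\em JB-algebra} is a real Jordan algebra with a complete norm such that $\|a\circ b\|\leq\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\leq\|a^2+b^2\|$. It is a {\em JBW-algebra} if it is a dual Banach space, see \cite{AS}. Each JBW-algebra has a {\em natural cone}. This is a self-dual cone from which the algebra is recovered as $\p$, see Theorem \ref{thm:iochum}. For a Euclidean Jordan algebra it is the cone of squares, and for $L^\infty(\mu)$ it is $L^2(\mu)_+$. For the self-adjoint part of a von Neumann algebra it is the cone of the standard form \cite{Ar,Co,Ha}.

Koecher \cite{Koe} and Vinberg \cite{Vin} proved that a finite dimensional self-dual cone is a natural cone if and only if $\Aut(C)$ is transitive on $\Omega$. Chu \cite{Chu1} extended their theorem to cones with interior points in Hilbert spaces. The algebras reached in this way are finite sums of matrix algebras and spin factors \cite{LRW}. As other JB-algebras are not Hilbert spaces, Lemmens, Roelands and van Imhoff \cite{LRI} proposed to work instead with Walsh's criterion \cite{Wa}, the existence of an antihomogeneous order-antimorphism of the open cone. Roelands and Tiersma \cite{RT} have shown that this criterion characterizes the unital JB-algebras; see also \cite{Chu2}. These results do without self-duality, but they assume a nonlinear symmetry, which turns out to be the Jordan inverse.

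An older approach keeps self-duality and changes the meaning of homogeneity. Connes \cite{Co} called $C$ {\em facially homogeneous} if $P_F-P_{F^\perp}$ is a derivation for each face $F$ of $C$. Here $F^\perp$ is the orthogonal face, and $P_F$ is the orthogonal projection onto the closed span of $F$. He used this condition, together with an orientation, to characterize the natural cones of von Neumann algebras. The facially homogeneous cones were identified with the natural cones of JBW-algebras by Bellissard and Iochum \cite{BI} when there is a trace vector, and by Iochum \cite{Io} in general. Connes' condition prescribes the Peirce decomposition at every face. Bellissard, Iochum and Lima \cite{BIL} showed that in finite dimensions it is equivalent to transitivity. For cones without interior points we know of no earlier result that derives it from a hypothesis on the size of the orbits of $\Aut(C)$. Our main theorem does this.

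\begin{theorem}\label{thm:main}
For a self-dual cone $C$ with nonempty quasi-interior $\Omega$ the following are equivalent.
\begin{enumerate}[(1)]
\item $C$ is the natural cone of a JBW-algebra.
\item For each $x\in\Omega$ the tangent space $\g x$ to the orbit of $x$ is dense in $H$.
\item For each $x\in\Omega$ there is a $\kappa>0$ such that every $y\in\Omega$ with $d_T(x,y)\leq 1/\kappa$ equals $gx$ for some $g\in\Aut(C)$ with $\|g-I\|\leq\kappa\, d_T(x,y)$.
\item If $x,y\in\Omega$ lie in the same part, then $y=gx$ for some self-adjoint positive definite $g\in\Aut(C)$.
\end{enumerate}
\end{theorem}

If $\dim H<\infty$, then (2) and (3) each say that $\Aut(C)$ is transitive on $\Omega$, because the orbit maps of a transitive Lie group action are submersions. So in that case we recover the Koecher--Vinberg theorem. In infinite dimensions the theorem also covers algebras without any trace, such as factors of type III. The next result needs no quasi-interior points, and thus applies to every JBW-algebra.

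\begin{theorem}\label{thm:general}
For an arbitrary self-dual cone $C$ the following are equivalent.
\begin{enumerate}[(a)]
\item $C$ is the natural cone of a JBW-algebra.
\item For each $x\in C$ the closure of $\g x$ contains $[0,x]$.
\item If $x,y\in C$ and $\ip{\sigma x}{x}=\ip{\sigma y}{y}$ for all $\sigma\in\p$, then $x=y$.
\end{enumerate}
\end{theorem}

One might hope to assume only that $\Aut(C)$ is transitive on $\Omega$, or that it has dense orbits. Neither assumption suffices.

\begin{theorem}\label{thm:example}
There is a self-dual cone with $\Omega\neq\emptyset$ such that $\Aut(C)$ is transitive on $\Omega$, but $C$ is not the natural cone of a JBW-algebra. There is also a self-dual cone in a separable Hilbert space that is not a natural cone, and in which each nonzero point has a dense orbit.
\end{theorem}

Let us indicate how our method differs from the classical one. The usual proof, and also the one in \cite{Chu1}, finds the unit of the algebra as a point of $\Omega$ that is fixed by the orthogonal automorphisms. There the skew-adjoint derivations vanish, so that homogeneity becomes a statement about $\p$. Such a point does not exist even in the cone of positive Hilbert--Schmidt operators on $\ell^2$. We use instead that skew-adjoint derivations contribute nothing to $\ip{\delta(a+b)}{a-b}$ when $a,b\in C$ are orthogonal. To pass from orthogonal pairs to arbitrary ones we introduce two constrained flows, which exist in every self-dual cone. For positive matrices $x$ and $y$ they compute $\sqrt{(x^2-y^2)_\pm}$ and $\sqrt{x^2+y^2}$ from the geometry of the cone alone. They yield a Radon--Nikodym theorem in Section \ref{sec:flows}, from which we deduce facial homogeneity in Section \ref{sec:facial}. The Jordan product is then supplied by Iochum's theorem, which we quote.

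\section{Derivations and faces}
By Moreau's theorem \cite{Mo}, each $h\in H$ has a unique decomposition $h=h_+-h_-$ with $h_\pm\in C$ orthogonal, and $h_+$ is the point of $C$ nearest to $h$. Put $|h|:=h_++h_-$, which has the same norm as $h$. We also note that
\begin{equation}\label{eq:mono}
\|y-x\|^2\leq\|y\|^2-\|x\|^2\mbox{\quad if }0\leq x\leq y.
\end{equation}
Thus order intervals are bounded, and bounded increasing nets in $C$ converge in norm.

A {\em face} of $C$ is a convex subcone $F$ with $[0,x]\subseteq F$ for all $x\in F$. Its closed span is denoted by $H_F$. For $S\subseteq C$ the set $S^\perp:=\{y\in C\colon\ip{x}{y}=0\mbox{ for all }x\in S\}$ is a face, and $S^{\perp\perp\perp}=S^\perp$. We write $\preceq$ for the usual order on self-adjoint operators, and $H_\tau J$ for the spectral subspace of a self-adjoint operator $\tau$ belonging to an interval $J$. The following is the main result of \cite{Io}.

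\begin{theorem}[Iochum]\label{thm:iochum}
If $C$ is a facially homogeneous self-dual cone, then $(\p,\preceq,I)$ is the order unit space of a JBW-algebra. Up to isomorphism, each JBW-algebra arises in this way from exactly one facially homogeneous self-dual cone, called its natural cone.
\end{theorem}

So our task is to characterize facial homogeneity. We start with a criterion of Connes \cite{Co}, whose proof is short.

\begin{lemma}\label{lem:der}
An operator $\delta\in B(H)$ is a derivation if and only if $\ip{\delta a}{b}=0$ for all orthogonal $a,b\in C$.
\end{lemma}
\begin{proof}
If $\delta\in\g$, then $t\mapsto\ip{e^{t\delta}a}{b}$ has a minimum at $0$, so $\ip{\delta a}{b}=0$. Conversely, assume the condition, and let $x(t):=e^{t\delta}x$ with $x\in C$. The function $h\mapsto\frac12\|h_-\|^2=\frac12\mathrm{dist}(h,C)^2$ has gradient $-h_-$. Hence
\[
\frac{d}{dt}\frac12\|x(t)_-\|^2=-\ip{\delta x(t)}{x(t)_-}=\ip{\delta x(t)_-}{x(t)_-}\leq\|\delta\|\|x(t)_-\|^2 .
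\]
Gronwall's inequality gives $x(t)\in C$ for $t\geq0$, and the same holds for $-\delta$.
\end{proof}

It follows that $\g$ is a linear space that contains $I$, is stable under adjoints, and is closed in the weak operator topology. The closed balls of $\g$ and $\p$ are compact in this topology, and cluster points of operators will always refer to it.

\begin{lemma}\label{lem:est}
\begin{enumerate}[(1)]
\item If $0\preceq\tau\in\p$, $x\in C$ and $\tau x=0$, then $\tau$ vanishes on $[0,x]$.
\item If $\sigma\in\p$, $\|\sigma\|\leq1$ and $b,c\in C$, then $|\ip{\sigma b}{c}|\leq2\big(\ip{b}{c}\|b\|\|c\|\big)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in[0,x]$ we have $e^{t\tau}y\in[0,x]$, so $t\ip{\tau y}{y}\leq\ip{e^{t\tau}y}{y}\leq\|x\|^2$ for all $t>0$. This gives (1). In (2) we may assume that $\ip{b}{c}>0$, by Lemma \ref{lem:der}. For $0<t\leq1$,
\[
0\leq\ip{e^{\pm t\sigma}b}{c}\leq\ip{b}{c}\pm t\ip{\sigma b}{c}+t^2\|b\|\|c\|,
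\]
and we take $t^2=\ip{b}{c}/(\|b\|\|c\|)$.
\end{proof}

For $h\in H$ define a linear functional on $\p$ by
\[
\omega_h(\sigma):=\ip{\sigma h}{h}.
\]
Then $\omega_h(I)=\|h\|^2$, and $\omega_{|h|}=\omega_h$ by Lemma \ref{lem:der}. The proofs are organized around two properties that $C$ may have.
\begin{enumerate}
\item[(S)] If $a,b\in C$ are orthogonal and $\omega_a=\omega_b$, then $a=b=0$.
\item[(RN)] If $-x\leq v\leq x$, then $v=\sigma x$ for some $\sigma\in\p$ with $\|\sigma\|\leq1$.
\end{enumerate}
Property (RN) is an analogue for vectors of Sakai's linear Radon--Nikodym theorem \cite[Section 1.24]{Sa}. As $I\in\p$, it implies that if $x\in C$, $\lambda\geq 0$ and $0\leq v\leq\lambda x$, then $v=\sigma x$ for some $\sigma\in\p$ with $0\preceq\sigma\preceq\lambda I$.

Call a closed subspace $K$ of $H$ a {\em self-dual subspace} if $h_+\in K$ for all $h\in K$. If some $D\subseteq C$ is a self-dual cone in a closed subspace $K$, then the uniqueness in Moreau's theorem shows that $K$ is a self-dual subspace and $D=C\cap K$.

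\begin{lemma}\label{lem:sub}
Let $K$ be a self-dual subspace with orthogonal projection $P$. Then $C\cap K$ is a self-dual cone in $K$, and $PC=C\cap K$. If $C$ satisfies {\rm(RN)}, then so does $C\cap K$.
\end{lemma}
\begin{proof}
If $h\in K$ has nonnegative inner product with all of $C\cap K$, then $-\|h_-\|^2=\ip{h}{h_-}\geq0$, so $h\in C$. This proves the first two claims. By Lemma \ref{lem:der}, $P\sigma|_K$ is a self-adjoint derivation of $C\cap K$ for each $\sigma\in\p$, which gives the last one.
\end{proof}

\section{Two flows and a Radon--Nikodym theorem}\label{sec:flows}
In this section we show that (S) implies (RN). We use the following existence theorem, see \cite[Theorem 3.17]{Br}. Let $Q$ be a closed convex subset of a Hilbert space, $T$ a bounded linear operator, and $z_0\in Q$. Then there is a locally Lipschitz path $z\colon[0,\infty)\to Q$ with $z(0)=z_0$ such that, for almost every $t$,
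\[
\ip{z'(t)-Tz(t)}{w-z(t)}\geq0\mbox{\quad for all }w\in Q.
\]
We will take $Q=C\times C$ and $Q=H\times C$. In a coordinate $x$ that is constrained to $C$, the inequality says that the corresponding coordinate $p$ of $z'-Tz$ lies in $C$ and is orthogonal to $x$. The nonnegative function $s\mapsto\ip{x(s)}{p(t)}$ then vanishes at $s=t$, and so does its derivative. Together with Lemma \ref{lem:der} this gives, almost everywhere,
\begin{equation}\label{eq:react}
p\in C,\qquad\ip{x}{p}=\ip{x'}{p}=0,\qquad\ip{\sigma x}{p}=0\mbox{\quad for all }\sigma\in\p.
\end{equation}

The next two propositions hold in every self-dual cone.

\begin{proposition}\label{prop:diff}
For all $x_0,y_0\in C$ there exist orthogonal $a,b\in C$ with
\[
\omega_a-\omega_b=\omega_{x_0}-\omega_{y_0}\mbox{\quad and\quad}\|a-b\|\geq\|x_0-y_0\|.
\]
\end{proposition}
\begin{proof}
Take a path $(x,y)$ in $C\times C$, starting at $(x_0,y_0)$, with
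\[
x'=-y+p,\qquad y'=-x+q,
\]
where $(x,p)$ and $(y,q)$ satisfy (\ref{eq:react}). For $\sigma\in\p$, both $\omega_x(\sigma)$ and $\omega_y(\sigma)$ have derivative $-2\ip{\sigma x}{y}$. So $\omega_x-\omega_y$ is constant.

Put $h:=x-y$. From (\ref{eq:react}) we get $\|p\|^2=\ip{y}{p}=-\ip{h}{p}\leq\ip{h_-}{p}$, and hence $\|p\|\leq\|h_-\|$. In the same way $\|q\|^2=\ip{x}{q}=\ip{h}{q}$ and $\|q\|\leq\|h_+\|$. Therefore
\begin{equation}\label{eq:pq}
\frac{d}{dt}\frac12\|h\|^2=\ip{h}{h+p-q}=\|h\|^2-\|p\|^2-\|q\|^2\geq0,
\end{equation}
so $\|x-y\|$ is nondecreasing.

Now consider $f:=\ip{x}{y}\geq0$. By (\ref{eq:react}) and the inequality in (\ref{eq:pq}),
\[
-f'=\|x'\|^2+\|y'\|^2=\|x\|^2+\|y\|^2-\|p\|^2-\|q\|^2\geq\|x\|^2+\|y\|^2-\|h\|^2=2f.
\]
Thus $f(t)\leq e^{-2t}f(0)$, and $\int_n^{n+1}(\|x'\|^2+\|y'\|^2)\,dt\leq f(n)\leq e^{-2n}f(0)$. By the Cauchy--Schwarz inequality the path has finite length. Its limit $(a,b)$ has the required properties.
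\end{proof}

\begin{proposition}\label{prop:sum}
Let $x_0\in C$, and let $(h_n)$ be a finite or infinite sequence in $H$ with $\sum_n\|h_n\|^2<\infty$. Then there exists $z\geq x_0$ with $\omega_z=\omega_{x_0}+\sum_n\omega_{h_n}$.
\end{proposition}
\begin{proof}
It is enough to treat a single vector $h$. Indeed, adding the terms one at a time then gives a bounded increasing sequence in $C$, which converges by (\ref{eq:mono}).

Take a path $(x,y)$ in $H\times C$, starting at $(x_0,|h|)$, with
\[
x'=y,\qquad y'=-x+q,
\]
where $(y,q)$ satisfies (\ref{eq:react}). This time $\omega_x+\omega_y$ is constant. In particular, $R^2:=\|x\|^2+\|y\|^2$ is constant. As $x'\in C$, the path $x$ is increasing, and hence converges to some $z\geq x_0$.

It remains to check that $y(t)\to0$. We have $\|y'\|^2=-\ip{y'}{x}$, so $y$ is $R$-Lipschitz. For $\epsilon>0$ it follows that
\[
\epsilon\|y(t)\|\leq\Big\|\int_t^{t+\epsilon}y(s)\,ds\Big\|+R\epsilon^2=\|x(t+\epsilon)-x(t)\|+R\epsilon^2.
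\]
Thus $\limsup_{t\to\infty}\|y(t)\|\leq R\epsilon$ for each $\epsilon>0$.
\end{proof}

Under (S) the vector $z$ depends only on the functional $\omega_z$. We exploit this by writing one functional as a sum in two ways.

\begin{theorem}\label{thm:RN}
If $C$ satisfies {\rm(S)}, then $x\mapsto\omega_x$ is injective on $C$, and $C$ satisfies {\rm(RN)}.
\end{theorem}
\begin{proof}
Injectivity is immediate from Proposition \ref{prop:diff}. Let $-x\leq v\leq x$, and suppose that $v$ lies outside the weakly compact convex set $\{\sigma x\colon\sigma\in\p,\ \|\sigma\|\leq1\}$. Then there is an $h\in H$ such that the functional $\ell(\sigma):=2\ip{\sigma x}{h}$ on $\p$ has norm less than $2\ip{v}{h}$.

The space $\p$ is w*-closed in the dual of the space of self-adjoint trace class operators, so it is isometrically the dual of a quotient of that space. As $\ell$ belongs to this quotient, we can write $\ell(\sigma)=\mathrm{tr}(T\sigma)$ with $T$ self-adjoint and $\|T\|_1<2\ip{v}{h}$. Diagonalize $T$, and apply Proposition \ref{prop:sum} with $x_0=0$ to its positive and negative parts. This gives $a,b\in C$ with
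\begin{equation}\label{eq:ab}
\ell=\omega_a-\omega_b\mbox{\quad and\quad}\|a\|^2+\|b\|^2<2\ip{v}{h}.
\end{equation}
Evaluating at $I$ shows that $2\ip{x}{h}=\|a\|^2-\|b\|^2$.

For $t>0$ we have $\omega_{x+th}=\omega_x+t\ell+t^2\omega_h$, that is,
\[
\omega_{|x+th|}+t\omega_b=\omega_x+t\omega_a+t^2\omega_h.
\]
Apply Proposition \ref{prop:sum} to each side. By injectivity we obtain the same vector $z$ twice, so $z\geq|x+th|\geq x+th$ and $z\geq x$. Using $-x\leq v\leq x$ we find that
\begin{align*}
t\ip{v}{h}&=\ip{v}{z-x}-\ip{v}{z-x-th}\\
&\leq2\ip{x}{z-x}-t\ip{x}{h}\\
&\leq\|z\|^2-\|x\|^2-t\ip{x}{h}\\
&=t\|a\|^2+t^2\|h\|^2-\tfrac t2(\|a\|^2-\|b\|^2).
\end{align*}
Dividing by $t$ and letting $t\to0$ gives $2\ip{v}{h}\leq\|a\|^2+\|b\|^2$, contrary to (\ref{eq:ab}).
\end{proof}

\section{Facial homogeneity of the cone}\label{sec:facial}
In this section $C$ is a self-dual cone that satisfies (RN).

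For each $h\in H$ choose $\sigma_h\in\p$ with $\|\sigma_h\|\leq1$ and $\sigma_h|h|=h$. Then $\ip{\sigma_hh}{|h|}=\|h\|^2$, and the case of equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sign}
\sigma_hh=|h|,\mbox{\quad and hence\quad}\sigma_hh_\pm=\pm h_\pm.
\end{equation}
These operators allow us to find elements of $C$ in spectral subspaces.

\begin{lemma}\label{lem:spec}
Let $\tau\in\p$ with $\tau\preceq\beta I$, and let $\epsilon>0$. If $h\in H_\tau[\beta-\epsilon,\beta]$, then $|h|\in H_\tau[\beta-2\epsilon,\beta]$. In particular, a nonzero subspace of the form $H_\tau(\lambda,\infty)$ or $H_\tau(-\infty,\lambda)$ contains a nonzero element of $C$.
\end{lemma}
\begin{proof}
We may assume that $\beta=0$ and $\|h\|=1$. Let $-\gamma$ be the least point in the support of the spectral measure of $\tau$ at $|h|$. For $r>0$ put
\[
b:=e^{-r\tau}|h|,\qquad k:=e^{-r\tau}h,\qquad c_1:=e^{r\tau}k_+,\qquad c_2:=e^{r\tau}k_-.
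\]
Then $b,c_1,c_2\in C$, $h=c_1-c_2$, and $\|b\|\leq e^{r\gamma}$. Moreover, $\|c_i\|$ and $\ip{b}{c_i}=\ip{|h|}{k_\pm}$ are at most $\|k\|\leq e^{r\epsilon}$. By (\ref{eq:sign}) and Lemma \ref{lem:est}(2),
\[
\ip{e^{-r\tau}|h|}{|h|}=\ip{\sigma_hb}{c_1-c_2}\leq4e^{r\epsilon+r\gamma/2}.
\]
As $r\to\infty$, the left-hand side has exponential growth rate $\gamma$. So $\gamma\leq\epsilon+\gamma/2$, that is, $\gamma\leq2\epsilon$.

For the last claim, apply this to $\tau$ or $-\tau$, with $\beta$ the top of the spectrum and $\epsilon$ small.
\end{proof}

\begin{lemma}\label{lem:complete}
If $F=F^{\perp\perp}$, then $P_F-P_{F^\perp}\in\p$. Moreover, $H_F$ is a self-dual subspace and $C\cap H_F=F$.
\end{lemma}
\begin{proof}
Let $a\in F$ and $b\in F^\perp$. By (\ref{eq:sign}) and Lemma \ref{lem:est}(1), $\sigma_{a-b}$ equals $I$ on $[0,a]$ and $-I$ on $[0,b]$. Let $\sigma\in\p$ be a cluster point of these operators along the directed set $F\times F^\perp$. Then $\|\sigma\|\leq1$, $\sigma=I$ on $H_F$, and $\sigma=-I$ on $H_{F^\perp}$.

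Let $0<\eta<1$ and $h\in H_\sigma[\eta,1]$. By Lemma \ref{lem:spec}, $|h|\in H_\sigma[2\eta-1,1]$, so $|h|$ is orthogonal to $F^\perp$. Hence $h_\pm\in F^{\perp\perp}=F$. This applies in particular to all $h\in H_F$, which proves the second assertion. It also shows that $H_\sigma(0,1]=H_F$. By symmetry $H_\sigma[-1,0)=H_{F^\perp}$, and thus $\sigma=P_F-P_{F^\perp}$.
\end{proof}

To treat arbitrary faces we must show that $F$ and $F^{\perp\perp}$ have the same closed span. This takes two more lemmas. For $G=G^{\perp\perp}$ put
\[
\rho_G:=\tfrac12(I-P_G+P_{G^\perp})\in\p,
\]
and note that $\frac12(I-P_G)\preceq\rho_G\preceq I$.

\begin{lemma}\label{lem:cut}
If $0\preceq\tau\in\p$, then there is a face $G=G^{\perp\perp}$ such that $\rho_G\preceq\tau$ and $\omega_y(\tau)\leq\|y\|^2$ for all $y\in H_G$.
\end{lemma}
\begin{proof}
Let $S:=C\cap H_\tau(1,\infty)$ and $G:=S^\perp$. The self-adjoint automorphisms $e^{t\tau}$ preserve $S$, and hence $G$ and $G^\perp$. So $\tau$ restricts to derivations of the self-dual cones $G\subseteq H_G$ and $G^\perp\subseteq H_{G^\perp}$. These cones satisfy (RN) by Lemmas \ref{lem:sub} and \ref{lem:complete}, so Lemma \ref{lem:spec} applies to them.

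Since $G\cap S=\{0\}$, that lemma gives $\tau\preceq I$ on $H_G$. An element of $G^\perp\cap H_\tau(-\infty,1)$ lies in $S^\perp=G$, and is therefore $0$. So $\tau\succeq I$ on $H_{G^\perp}$. Thus $\pi:=\tau-\rho_G\in\p$ leaves $H_G$ and $H_{G^\perp}$ invariant, and is positive semidefinite on both. An element of $C\cap H_\pi(-\infty,0)$ is then orthogonal to $G$ and to $G^\perp$, so it is $0$. By Lemma \ref{lem:spec}, $\pi\succeq0$.
\end{proof}

The next argument is that of Powers and St{\o}rmer \cite{PS}.

\begin{lemma}\label{lem:PS}
Let $x\in C$ and $y\in H$. If $\omega_y(\tau)\leq\omega_x(\tau)$ whenever $0\preceq\tau\in\p$, then $|y|\leq x$.
\end{lemma}
\begin{proof}
Put $h:=|y|-x$ and $\tau:=\frac12(I+\sigma_h)$, so that $\tau h=h_+$. Then
\[
0\geq\omega_{|y|}(\tau)-\omega_x(\tau)=\ip{h_+}{|y|+x}\geq\ip{h_+}{|y|-x}=\|h_+\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:facial}
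If $C$ satisfies {\rm(RN)}, then $H_F=H_{F^{\perp\perp}}$ for each face $F$, and $C$ is facially homogeneous.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:complete} it suffices to prove the first assertion. Replacing $C$ by the self-dual cone $F^{\perp\perp}$, which also satisfies (RN), we may assume that $F^\perp=\{0\}$. Let $h\in H$ be orthogonal to $F$. We have to show that $h=0$.

Fix $x\in F$ and $\epsilon>0$. For $\|y\|\leq\|h\|$ and $0\preceq\tau\in\p$ put
\[
\Phi(y,\tau):=2\ip{y}{h}+\omega_x(\tau)-\omega_y(\tau).
\]
If $\inf_\tau\Phi(y,\tau)>-\infty$, then $|y|\leq x$ by Lemma \ref{lem:PS}. In that case $y_\pm\in F$ and $\Phi(y,0)=0$. So $\sup_y\inf_\tau\Phi\leq0$. The function $\Phi$ is affine in $\tau$. It is concave and weakly upper semicontinuous in $y$, which ranges over a weakly compact ball. By the minimax theorem \cite{Fan} there is a single $\tau$ with $\Phi(y,\tau)<\epsilon$ for all $y$.

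Let $G$ be the face that Lemma \ref{lem:cut} provides for $\tau$. The choice $y=0$ gives $\omega_x(\rho_G)\leq\omega_x(\tau)<\epsilon$. The choice $y=P_Gh$ gives $\|P_Gh\|^2<\epsilon$, so $\omega_h(\rho_G)\geq\frac12(\|h\|^2-\epsilon)$. Taking a cluster point as $\epsilon\to0$, we obtain $\rho_x\in\p$ with
\[
0\preceq\rho_x\preceq I,\qquad\rho_xx=0,\qquad\omega_h(\rho_x)\geq\tfrac12\|h\|^2.
\]
By Lemma \ref{lem:est}(1), $\rho_x$ vanishes on $[0,x]$. So a cluster point $\rho$ of the net $(\rho_x)_{x\in F}$ vanishes on $F$. Then $C\cap H_\rho(0,\infty)\subseteq F^\perp=\{0\}$, and $\rho=0$ by Lemma \ref{lem:spec}. As $\omega_h(\rho)\geq\frac12\|h\|^2$, we conclude that $h=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}
The link between the orbits of $\Aut(C)$ and property (S) is the following observation.

\begin{lemma}\label{lem:S}
Let $a,b,c\in C$ be pairwise orthogonal, and suppose that $a-b$ lies in the closure of $\g(a+b+c)$. If $\omega_a=\omega_b$, then $a=b=0$.
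\end{lemma}
\begin{proof}
Let $\delta\in\g$ and $\sigma:=\frac12(\delta+\delta^*)\in\p$. By Lemma \ref{lem:der},
\[
\ip{\delta(a+b+c)}{a-b}=\ip{\delta a}{a}-\ip{\delta b}{b}=\omega_a(\sigma)-\omega_b(\sigma)=0.
\]
Hence $\|a\|^2+\|b\|^2=\ip{a-b}{a-b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Each of the three conditions implies (S). For (c) this is clear, and for (b) it is Lemma \ref{lem:S} with $c=0$. If (a) holds and $a,b\in C$ are orthogonal, take $F:=\{a\}^{\perp\perp}$ and $\sigma:=P_F-P_{F^\perp}\in\p$. Then $\omega_a(\sigma)-\omega_b(\sigma)=\|a\|^2+\|b\|^2$, so (S) holds.

Conversely, (S) implies (c) and (RN) by Theorem \ref{thm:RN}. Clearly (RN) implies (b), and it implies (a) by Theorems \ref{thm:facial} and \ref{thm:iochum}.
\end{proof}

The proof shows that (S) and (RN) each characterize the natural cones. We next integrate (RN) to obtain automorphisms. For Hilbert--Schmidt operators the result amounts to solving $TxT=y$ with $T$ positive, as in \cite{PT}. Note that $\Aut(C)$ is stable under adjoints, by self-duality.

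\begin{proposition}\label{prop:trans}
Suppose that $C$ satisfies {\rm(RN)}. If $x\in\Omega$ and $\alpha x\leq y\leq\beta x$ with $0<\alpha\leq\beta$, then $y=Ax$ for some self-adjoint $A\in\Aut(C)$ with $\alpha I\preceq A\preceq\beta I$.
\end{proposition}
\begin{proof}
We may assume that $\alpha=1$. Put $v:=y-x$ and fix $n\geq1$. For $0\leq k\leq n$ let
\[
y_k:=x+\frac knv\mbox{\quad and\quad}\lambda_k:=\frac{\beta-1}{1+\frac kn(\beta-1)},
\]
so that $0\leq v\leq\lambda_ky_k$. We define $g_k\in\Aut(C)$ recursively, starting from $g_0:=I$. Given $g_k$, put $z_k:=(g_k^*)^{-1}y_k$. By (RN) there is $\sigma_k\in\p$ with $0\preceq\sigma_k\preceq\lambda_kI$ and $\sigma_kz_k=(g_k^*)^{-1}v$. Let $g_{k+1}:=e^{\sigma_k/(2n)}g_k$.

The operators $A_k:=g_k^*g_k$ satisfy $A_k\preceq A_{k+1}\preceq e^{\lambda_k/n}A_k$. In particular, $\|g_k^{-1}\|\leq1$ and $\|z_k\|\leq\|y\|$. Therefore
\[
\|A_{k+1}^{-1}y_{k+1}-A_k^{-1}y_k\|=\big\|g_k^{-1}\big(e^{-\sigma_k/n}(I+\sigma_k/n)-I\big)z_k\big\|\leq(\beta-1)^2\|y\|/n^2.
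\]
Write $T_n$ for the last operator $A_n$ of this construction. Then $T_n\in\Aut(C)$, $\|T_n^{-1}y-x\|\leq(\beta-1)^2\|y\|/n$, and $I\preceq T_n\preceq\beta_nI$, where $\beta_n:=\exp(\frac1n\sum_{k<n}\lambda_k)\to\beta$.

Let $(A,B)$ be a cluster point of $(T_n,T_n^{-1})$. Both $A$ and $B$ map $C$ into $C$, and we have $Ax=y$, $By=x$, and $I\preceq A\preceq\beta I$. It remains to show that $B=A^{-1}$. The inequality $\ip{T_n^{-1}h}{h}\geq2\ip{h}{w}-\ip{T_nw}{w}$ passes to the limit, and $w=A^{-1}h$ gives $B\succeq A^{-1}$. So $R:=A^{1/2}BA^{1/2}\succeq I$. The operator $BA$ maps $[0,x]$ into itself. Thus for $c\in[0,x]$ the sequence $R^mA^{1/2}c=A^{1/2}(BA)^mc$ is bounded. By the spectral theorem $R$ fixes $A^{1/2}c$, that is, $BAc=c$. As $x\in\Omega$, Theorem \ref{thm:facial} shows that $[0,x]$ spans a dense subspace. Hence $BA=I$.
\end{proof}

To go back from automorphisms to derivations we use that, for $g\in\Aut(C)$ and orthogonal $c,d\in C$,
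\begin{equation}\label{eq:second}
0\leq\ip{(g-I)c}{d}\leq\ip{(g+g^{-1}-2I)c}{d}=\ip{g^{-1}(g-I)^2c}{d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), so that $C$ satisfies (RN). Proposition \ref{prop:trans} gives (4), and also (3) with $\kappa=2$. If $x\in\Omega$ and $h$ is orthogonal to $\g x$, then $\ip{x}{|h|}=\ip{\sigma_hx}{h}=0$ by (\ref{eq:sign}), so $h=0$. This proves (2). It remains to show that each of (2), (3) and (4) implies (S).

We claim that (2) and (3) both imply that $[0,x]$ lies in the closure of $\g x$ for each $x\in\Omega$. For (2) there is nothing to prove. Assume (3), and let $v\in[0,x]$. As $d_T(x,x+tv)\leq t$, for small $t>0$ there is $g_t\in\Aut(C)$ with $g_tx=x+tv$ and $\|g_t-I\|\leq\kappa t$. A cluster point $\delta$ of $(g_t-I)/t$, as $t\to0$, satisfies $\delta x=v$. It is a derivation by (\ref{eq:second}) and Lemma \ref{lem:der}, which proves the claim.

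Now let $a,b\in C$ be orthogonal, and fix $u\in\Omega$. Take a maximal orthonormal family $(c_i)$ in $\{a+b\}^\perp$. It is countable by Bessel's inequality, since $\ip{u}{c_i}>0$ for all $i$. With $c:=\sum_i2^{-i}c_i$, maximality gives $a+b+c\in\Omega$. So the claim and Lemma \ref{lem:S} show that (2) and (3) each imply (S).

Finally assume (4), and let $a$, $b$ and $u$ be as above. Here a bound on the automorphisms comes from iterating them, much as in Woronowicz's work on self-polar forms \cite{Wo}. Let $W\subseteq C$ be a finite set containing $u$, and let $t>0$. Let $w$ be a positive multiple of the sum of $W$ with $\|w\|\leq t$, and put $x:=a+b+w\in\Omega$. By (4) there is a positive definite $g\in\Aut(C)$ with $gx=x+ta$. As $x\leq gx\leq(1+t)x$, each $y\in[0,x]$ satisfies
\[
\|g^my\|\leq(1+t)^m\|x\|\mbox{\quad and\quad}\|g^{-m}y\|\leq\|x\|\mbox{\quad for all }m\geq1.
\]
So $H_g[1,1+t]$ contains $[0,x]$, and hence $W$. Let $P$ be the orthogonal projection onto this subspace, and put $\sigma_{W,t}:=t^{-1}(g-I)P$. Then $0\preceq\sigma_{W,t}\preceq I$ and $\|\sigma_{W,t}(a+b)-a\|\leq t$. By (\ref{eq:second}) we also have $0\leq\ip{\sigma_{W,t}c}{d}\leq t\|c\|\|d\|$ for all orthogonal $c,d\in W$.

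A cluster point $\sigma$, as $W$ increases and $t\to0$, therefore lies in $\p$ and satisfies $\sigma(a+b)=a$. Thus $(2\sigma-I)(a+b)=a-b$, and Lemma \ref{lem:S} gives (S).
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, any one of the conditions (2), (3) and (4) can replace facial homogeneity in Connes' characterization \cite{Co} of the natural cones of $\sigma$-finite von Neumann algebras. We do not know whether in (3) it is enough to ask that $\|g-I\|\to0$ as $d_T(x,y)\to0$. The next section shows that some control on $g$ is needed.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}
The examples are built by amalgamation and a back-and-forth argument, like the homogeneous structures of Fra\"{\i}ss\'e and J\'onsson. We also use two observations that go back to Barker and Foran \cite{BF}.

The first is that a maximal subset of a Hilbert space with pairwise nonnegative inner products is a self-dual cone. Indeed, it lies in its dual cone, and any element of the dual cone could be added to it.

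The second is that the cone $C_0\subseteq H_0:=\R^3$ generated by
\[
v_j:=\Big(\cos\tfrac{2\pi j}5,\ \sin\tfrac{2\pi j}5,\ \sqrt{\cos\tfrac\pi5}\Big),\qquad j\in\mathbb{Z}/5\mathbb{Z},
\]
is self-dual, as $v_j$ is the inner normal of the facet spanned by $v_{j+2}$ and $v_{j+3}$. By Lemma \ref{lem:der} each $v_j$ is an eigenvector of every derivation of $C_0$. Any three of the $v_j$ are linearly independent, so all derivations are scalar, and (RN) fails for $C_0$. By Lemma \ref{lem:sub}, no self-dual cone containing $C_0$ is a natural cone.

Call a self-dual subspace {\em full} if no nonzero element of $C$ is orthogonal to it. A {\em partial symmetry} of $C$ is a surjective linear isometry $\phi\colon K_\phi\to L_\phi$ between full self-dual subspaces such that $\phi(h_+)=(\phi h)_+$ for all $h\in K_\phi$.

\begin{lemma}\label{lem:amalg}
For each self-dual cone $C\subseteq H$ there is a self-dual cone $C'\supseteq C$ in a Hilbert space $H'\supseteq H$ such that $H$ is full in $H'$, and each partial symmetry of $C$ extends to a partial symmetry of $C'$ with domain $H$.
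\end{lemma}
\begin{proof}
Let $H':=H\oplus\bigoplus_\phi(H\ominus K_\phi)$, where $\phi$ runs through all partial symmetries of $C$. Write $\iota_\phi$ for the inclusion of the summand with index $\phi$, and $P_\phi$ for the orthogonal projection of $H$ onto $K_\phi$. Then
\[
\tilde\phi h:=\phi P_\phi h+\iota_\phi(h-P_\phi h)
\]
defines an isometry $\tilde\phi\colon H\to H'$ that extends $\phi$. By Lemma \ref{lem:sub}, $\phi P_\phi C\subseteq C$. So for $x,y\in C$ and $\phi\neq\psi$ we have
\[
\ip{\tilde\phi x}{y}=\ip{\phi P_\phi x}{y}\geq0\mbox{\quad and\quad}\ip{\tilde\phi x}{\tilde\psi y}=\ip{\phi P_\phi x}{\psi P_\psi y}\geq0.
\]
By Zorn's lemma, $C$ and all the cones $\tilde\phi C$ lie in one self-dual cone $C'\subseteq H'$. Then $H$ and the $\tilde\phi H$ are self-dual subspaces, and $\tilde\phi$ preserves positive parts.

To see that these subspaces are full, it suffices to show that each $L_\phi$ is full in $H'$. Let $c\in C'$ be orthogonal to $L_\phi$. Its projection onto $H$ lies in $C$ and is orthogonal to $L_\phi$, so $c$ is orthogonal to $H$. For each $\psi$ it follows that $\tilde\psi^*c\in C$ is orthogonal to $K_\psi$, so $\tilde\psi^*c=0$. As $H$ and the $\tilde\psi H$ span a dense subspace of $H'$, we get $c=0$.
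\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Starting from $C_0$, we define self-dual cones $C_\alpha\subseteq H_\alpha$ for $\alpha\leq\omega_1$, the first uncountable ordinal. At successors we apply Lemma \ref{lem:amalg}. At a limit $\lambda$, let $H_\lambda$ be the completion of $\bigcup_{\alpha<\lambda}H_\alpha$, and let $C_\lambda$ be the closure of $\bigcup_{\alpha<\lambda}C_\alpha$. This cone is self-dual, since an element of its dual is the limit of its projections onto the $H_\alpha$, and these lie in $C_\alpha$. Using the same projections, we see by induction that $H_0$ is full in each $H_\alpha$.

Put $H:=H_{\omega_1}$ and $C:=C_{\omega_1}$. Then $C$ is not a natural cone. As $H_0$ is full, a unit vector $u$ in the interior of $C_0$ belongs to $\Omega$. Also $H=\bigcup_{\alpha<\omega_1}H_\alpha$, because each sequence in this union lies in a single $H_\alpha$.

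Let $x,y\in\Omega$ be unit vectors, and choose $\alpha<\omega_1$ with $x,y\in H_\alpha$. Then $\phi_\alpha\colon tx\mapsto ty$ is a partial symmetry of $C_\alpha$. We extend it recursively to partial symmetries $\phi_\beta$ of $C_\beta$ for $\alpha\leq\beta<\omega_1$. If $\beta$ is even, Lemma \ref{lem:amalg} gives an extension $\phi_{\beta+1}$ with domain $H_\beta$. If $\beta$ is odd, we apply the lemma to $\phi_\beta^{-1}$ and get an extension with range $H_\beta$. At limits we take the closure of the union, which is a partial symmetry because $h\mapsto h_+$ is continuous. The union of all $\phi_\beta$ is an orthogonal automorphism of $C$ that maps $x$ to $y$. As $\Aut(C)$ contains the positive scalars, it is transitive on $\Omega$.

For the separable example, put $K_0:=H_0$. Choose recursively increasing sequences of countable groups $\Gamma_n$ of orthogonal automorphisms of $C$, and of separable closed subspaces $K_n$, such that
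\begin{enumerate}[(i)]
\item $\Gamma_nu$ contains a dense subset of the unit vectors in $\Omega\cap K_n$;
\item $K_{n+1}$ contains $\Gamma_nK_n$ and $\{h_+\colon h\in K_n\}$.
\end{enumerate}
The closure $K$ of $\bigcup_nK_n$ is a separable self-dual subspace, and it is invariant under $\Gamma:=\bigcup_n\Gamma_n$. The vectors $h_++\epsilon u$ with $h\in\bigcup_nK_n$ and $\epsilon>0$ lie in $\Omega$ and are dense in $C\cap K$. So $\Gamma u$ is dense in the set of unit vectors of $C\cap K$. As $\Gamma$ acts by isometries, so is the $\Gamma$-orbit of every such unit vector. Hence each nonzero point of $C\cap K$ has a dense orbit under $\Aut(C\cap K)$. Since $C\cap K$ contains $C_0$, it is not a natural cone.
\end{proof}

\end{document}
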